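\documentclass[preprintnumbers,amsmath,amssymb,11pt,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Exact ordering and weak-field degeneracy of the deflection angles of massive particles by rotating naked singularities and Kerr-like wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equatorial deflection of massive particles and light by rotating Janis-Newman-Winicour (JNW) naked singularities with scalar charge $q$, and by Kerr-like wormholes with deformation parameter $\lambda$. Jusufi, Banerjee, Gyulchev and Amir [Eur. Phys. J. C 79, 28 (2019)] found, to second order in the weak field, that the wormhole deflects more strongly. We prove this ordering with no approximation. At equal mass $M$ and spin $|a|\le M$, for every velocity $0<w\le1$ and every impact parameter $b$ at which the particle is scattered, the JNW angle lies below the Kerr angle by at least $\pi[1-(1+q^2/b^2)^{-1/4}]$, and the wormhole angle lies above it by at least $2\lambda^2M/b$. Both bounds are asymptotically sharp. We then treat a lens of unknown mass and spin, observed at a single velocity. In that case the second order formulas are not enough in general: for $w^2\ge1/2$, which includes light, every Kerr-like wormhole shares them with a naked singularity. Finally, we find the lowest order in $1/b$ which always separates the two families. It is two for $w^2\le2/7$, three for $2/7<w^2<(1+\sqrt6)/5$, and four for all higher velocities.
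\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bending of a trajectory by a compact object is one of the most direct probes of its exterior geometry, and it has long been proposed as a way to tell black holes from horizonless objects. Two standard alternatives to a black hole are the Janis-Newman-Winicour (JNW) naked singularity \cite{JNW} and the Damour-Solodukhin wormhole \cite{DS}, together with their rotating versions \cite{Agnese,Bueno}. The deflection of light by the static JNW spacetime was studied by Virbhadra, Narasimha and Chitre \cite{VNC}, and on its wormhole branch by Nandi, Zhang and Zakharov \cite{Nandi}. The rotating singularity was considered by Gyulchev and Yazadjiev \cite{GY}.

Massive particles carry more information than light, since their deflection also depends on the velocity. The Gauss-Bonnet method of Gibbons and Werner \cite{GW} was adapted to such particles in Refs.~\cite{CG,Jusufi}. Using this method and the Hamilton-Jacobi equation, Jusufi, Banerjee, Gyulchev and Amir \cite{JBGA} computed the deflection angles of the rotating JNW singularity and of the Kerr-like wormhole through second order in the inverse impact parameter. They concluded that the wormhole deflects more strongly, and proposed this difference as a way to distinguish the two objects. Later, Li, He and Zhou \cite{LHZ} found, again at second order and in the static case, that the Schwarzschild angle lies between those of the JNW singularity and the JNW wormhole.

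Since then, the weak deflection series has been carried to high orders by Jia and collaborators \cite{Jia,Duan,HJ}, and the strong deflection limit for massive particles has been obtained for the static JNW metric \cite{Feleppa}. On the wormhole side, light bending by the Kerr-like wormhole has been studied in both limits \cite{Hsieh}, and the timelike orbits of the static wormhole have been expressed by elliptic integrals \cite{Ho}. To our knowledge, two questions remain unanswered. First, does the ordering hold for the exact angles, including orbits which wind around a rapidly rotating lens? Second, the comparison assumes that the mass of the lens is known. Can the objects still be distinguished when the mass and spin must be inferred from the deflection itself? In the present paper we answer both questions for equatorial orbits. The answers are the inequalities \eqref{main1} and \eqref{main2}, and the classification \eqref{order}.

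The plan is the following. In Sect.~\ref{sec:jnw} we prove a monotonicity property of the Kerr orbit integral and use it to bound the deflection by naked singularities. In Sect.~\ref{sec:wh} we bound the deflection by Kerr-like wormholes from both sides. Section~\ref{sec:weak} deals with a lens of unknown mass and spin, and Sect.~\ref{sec:concl} collects the results. We set $G=c=1$ and use the signature $(+,-,-,-)$.

\section{Deflection of massive particles by rotating naked singularities}
\label{sec:jnw}

The rotating JNW metric considered in Refs.~\cite{GY,JBGA} is
\begin{equation}\label{jnw}
ds^2=f^{\gamma}(dt-\omega\, d\phi)^2+2\omega(dt-\omega\, d\phi)\,d\phi
-f^{1-\gamma}\Sigma\left(\frac{dr^2}{\Delta}+d\theta^2+\sin^2\theta\, d\phi^2\right),
\end{equation}
where
\begin{equation}
f=1-\frac{2mr}{\Sigma},\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Delta=r^2-2mr+a^2,\quad \omega=a\sin^2\theta .
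\end{equation}
The mass is $M=\gamma m>0$, the angular momentum is $Ma$, and the scalar charge is defined by $q^2=m^2-M^2$. For $0<\gamma<1$ there is a naked singularity at $f=0$, and $\gamma=1$ gives the Kerr metric. For $\gamma>1$ one has $q^2<0$, which in the static case is the JNW wormhole. We note that for $a\neq0$ and $\gamma\ne1$ the metric \eqref{jnw} does not solve the Einstein-scalar equations \cite{BG}. We treat it as a given geometry, and show in Sect.~\ref{sec:other} that our bound also holds for an exact rotating solution.

It is convenient to use $g_{tt}$ as the radial coordinate. On the plane $\theta=\pi/2$ we define $u$ and $z$ by
\begin{equation}
A\equiv1-2Mu=f^{\gamma},\qquad z^{-2}=r^2f^{1-\gamma}.
\end{equation}
Then $du/dr=-z^2$ and $z^2\Delta=A+a^2z^2$, so the equatorial metric becomes
\begin{equation}\label{general}
ds^2=A(dt-a\,d\phi)^2+2a(dt-a\,d\phi)\,d\phi-\frac{d\phi^2}{z^2}-\frac{F^2du^2}{z^4D},\qquad D=A+a^2z^2,
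\end{equation}
with $F=1$. We keep a general function $F(u)>0$, because the other metrics of this paper have the same form. The Kerr metric has $z=u=1/r$ and $F=1$ on its whole exterior, including the ergoregion. For $\gamma\neq1$ the range is $0\le u<1/(2M)$, and
\begin{equation}\label{zsol}
z=\frac{A^{(1-1/\gamma)/2}-A^{(1+1/\gamma)/2}}{2m}.
\end{equation}
Denoting $d/du$ by a prime, we find
\begin{equation}\label{ode}
z''=\frac{q^2}{A^2}\,z,\qquad z(0)=0,\qquad z'(0)=1 .
\end{equation}
Thus, at fixed $M$ and $a$, the scalar charge enters only through Eq.~\eqref{ode}. We assume $|a|\le M$ until the end of Sect.~\ref{sec:wh}.

\subsection{Orbit integral}

Consider a particle with velocity $0<w\le1$ at infinity and impact parameter $b>0$, where $w=1$ stands for light. We normalize its energy to one. Its angular momentum is then $wb$ and its squared rest mass is $\nu=1-w^2$. The orbit is prograde for $a>0$ and retrograde for $a<0$.

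In the coordinates $T=t-a\phi$ and $\phi$, the conserved momenta are $p_T=1$ and $p_\phi=-K$, with $K=wb-a$. The inverse metric has $g^{TT}=1/D$, $g^{T\phi}=az^2/D$ and $g^{\phi\phi}=-Az^2/D$. Hence
\begin{equation}
\dot\phi=\frac{Nz^2}{D},\qquad F^2\dot u^2=z^4\,(W-Qz^2),
\end{equation}
where we have introduced three linear functions of $u$,
\begin{equation}\label{NWQ}
N=wb-2MKu,\qquad W=w^2+2\nu Mu,\qquad Q=w^2(b^2-a^2)-2MK^2u .
\end{equation}
Equivalently, $N=a+AK$, $W=1-\nu A$ and $Q=AK^2+2aK+\nu a^2$, which gives the identity
\begin{equation}\label{identity}
N^2=AQ+a^2W .
\end{equation}

We say that the particle is \emph{scattered} if $W-Qz^2$ has a first zero $u_0>0$, this zero is simple, and $[0,u_0]$ lies outside any horizon, throat or singularity. In particular $D>0$ on this interval. The deflection angle is then
\begin{equation}\label{alpha}
\hat\alpha=2\int_0^{u_0}\frac{NF\,du}{D\sqrt{W-Qz^2}}-\pi .
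\end{equation}

Some signs are fixed along any scattered orbit. Since $Q=W/z^2>0$ at $u_0$ and $Q$ is nonincreasing, we have $Q>0$ on $[0,u_0]$, and so $b>|a|$. Equation \eqref{identity} then gives $N^2\ge QD>0$, so that $N>0$ on $[0,u_0]$.

If the particle is scattered by the Kerr black hole, we also have
\begin{equation}\label{Kpos}
K>0 .
\end{equation}
Indeed, suppose that $0<wb\le a$. Then $Q\le Q(0)\le\nu a^2\le\nu M^2$. Outside the horizon $Mu_0<1$, so $Qu_0^2\le\nu Mu_0<W(u_0)$, which contradicts the definition of $u_0$.

The difficulty in comparing two integrals of the form \eqref{alpha} is that a larger $z$ shortens the range of integration but increases $(W-Qz^2)^{-1/2}$. We therefore change to a variable whose range is fixed,
\begin{equation}\label{ydef}
y=z\sqrt{Q/W},\qquad 0\le y\le1 .
\end{equation}
Substitutions of this type are used in Ref.~\cite{HJ} to generate series; here we use one to compare exact integrands. Let
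\begin{equation}
\sigma=\frac zu,\qquad \xi=\frac{MK^2u}{Q},\qquad \eta=\frac{\nu Mu}{W},\qquad \tau=1-\xi-\eta .
\end{equation}
Note that $\xi\ge0$ and $0\le\eta<1/2$. From Eqs.~\eqref{NWQ} and \eqref{identity} we obtain
\begin{equation}\label{dy}
y'=\sqrt{Q/W}\,(z'-\sigma+\sigma\tau),\qquad QD=N^2-(1-y^2)a^2W .
\end{equation}
Whenever $y'>0$ on $[0,u_0]$, the deflection angle can thus be written as
\begin{equation}\label{alphay}
\hat\alpha+\pi=2\int_0^1\frac{F}{h(u,y)}\,\frac{\tau}{z'-\sigma+\sigma\tau}\,\frac{dy}{\sqrt{1-y^2}},
\end{equation}
where $u=u(y)$ and
\begin{equation}\label{hdef}
h(u,y)=\frac{\tau}{\sqrt Q}\left[N-(1-y^2)\frac{a^2W}{N}\right].
\end{equation}
The function $h$ does not involve $z$ or $F$, so it is the same for all the metrics. On an orbit it equals $\tau\sqrt Q\,D/N$.

The main point is that $h$ is monotone. Using $u\xi'=\xi+2\xi^2$ and $u\eta'=\eta-2\eta^2$, we find
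\begin{align}
u\,\tau'&=-\xi-2\xi^2-\eta(1-2\eta)\le0,\label{taumono}\\
u\sqrt Q\,\left(\frac{\tau}{\sqrt Q}\right)'&=-3\xi^2-\xi\eta-\eta(1-2\eta)\le0 .
\end{align}
Moreover, for $K>0$ the function $N$ decreases while $W$ does not. The bracket in Eq.~\eqref{hdef} therefore decreases with $u$ as long as $N>0$, for either sign of $a$. We conclude the following. If $K>0$, if $Q$, $N$ and $\tau$ are positive on $[0,u_2]$, and if $h(u_2,y)>0$, then
\begin{equation}\label{mono}
h(u_1,y)\ge h(u_2,y)\qquad\text{for }0\le u_1\le u_2 .
\end{equation}

At infinity, $h(0,y)=(b^2-a^2+a^2y^2)/(b\sqrt{b^2-a^2})$. We introduce the angle $0\le\vartheta\le\pi/2$ by
\begin{equation}
\sin\vartheta=\frac{by}{\sqrt{b^2-a^2+a^2y^2}},\qquad\text{so that}\qquad d\vartheta=\frac{dy}{h(0,y)\sqrt{1-y^2}} .
\end{equation}
With $\mathcal G=h(0,y)/h(u(y),y)$, Eq.~\eqref{alphay} reads
\begin{equation}\label{master}
\hat\alpha+\pi=2\int_0^{\pi/2}\mathcal G\,F\,\frac{\tau}{z'-\sigma+\sigma\tau}\,d\vartheta .
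\end{equation}
Since $W/Q$ is nondecreasing, we also have
\begin{equation}\label{zlow}
z\ge\frac{y}{\sqrt{b^2-a^2}}=\frac{\sin\vartheta}{\sqrt{b^2-a^2\sin^2\vartheta}}\ge\frac{\sin\vartheta}{b}.
\end{equation}

For a scattered Kerr orbit $z'=\sigma=1$ and $y'=\tau\sqrt{Q/W}$. The turning point is simple, so $\tau(u_0)>0$, and by Eq.~\eqref{taumono} $\tau>0$ on the whole orbit. Equations \eqref{mono} and \eqref{master} then apply, and give
\begin{equation}\label{kerr}
\hat\alpha_{K}+\pi=2\int_0^{\pi/2}\mathcal G_K\,d\vartheta,\qquad \mathcal G_K\ge1 .
\end{equation}

\subsection{Deflection angle}

Let $0<\gamma<1$, and suppose that the particle is scattered by the Kerr black hole with the same $M$ and $a$, with turning point $u_{0K}$. By Eq.~\eqref{ode} the function $z$ is convex, so $z'\ge\sigma\ge1$. In addition,
\begin{equation}\label{energy}
(z'^2-q^2z^2)'=2q^2zz'\,(A^{-2}-1),
\end{equation}
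which is nonnegative, so $z'\ge\sqrt{1+q^2z^2}$. Finally, the identity
\begin{equation}\label{split}
z'-\sigma+\sigma\tau=\tau z'+(1-\tau)(z'-\sigma)
\end{equation}
shows that its left side is at least $\tau z'$.

We first check that the particle is also scattered by the singularity. By Eqs.~\eqref{dy} and \eqref{split}, $y'>0$ as long as $u\le u_{0K}$ and $u<1/(2M)$. If $u_{0K}<1/(2M)$, then $y(u_{0K})=\sigma(u_{0K})>1$. If instead $u_{0K}\ge1/(2M)$, then $y\to\infty$ as $u\to1/(2M)$, because $z\to\infty$ there while $Q$ stays positive. In both cases $y$ reaches $1$ with positive slope, before $u_{0K}$ and outside the singularity.

Now fix $y$, and let $u_J$ and $u_K$ be the corresponding points of the JNW and Kerr orbits. Since $\sigma\ge1$, we have $u_J\le u_K$, and Eq.~\eqref{mono} gives $\mathcal G_J\le\mathcal G_K$. Together with Eqs.~\eqref{zlow} and \eqref{split}, this bounds the integrand of Eq.~\eqref{master}:
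\begin{equation}\label{pointwise}
\mathcal G_J\,\frac{\tau}{z'-\sigma+\sigma\tau}\le\frac{\mathcal G_K}{z'}\le\frac{\mathcal G_K}{\sqrt{1+(q/b)^2\sin^2\vartheta}} .
\end{equation}
Subtracting from Eq.~\eqref{kerr} and using $\mathcal G_K\ge1$, we get
\begin{equation}\label{gapint}
\hat\alpha_K-\hat\alpha_J\ge\pi-2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1+(q/b)^2\sin^2\vartheta}} .
\end{equation}
We estimate the last integral by the Cauchy-Schwarz inequality, using $\int_0^{\pi/2}(1+k\sin^2\vartheta)^{-1}d\vartheta=\pi/(2\sqrt{1+k})$. This proves our first result.

\emph{Let $0<\gamma<1$, $|a|\le M$ and $0<w\le1$. Every particle which is scattered by the Kerr black hole is also scattered by the JNW singularity with the same $M$ and $a$, and}
\begin{equation}\label{main1}
\hat\alpha_J\le\hat\alpha_K-\pi\left[1-\left(1+\frac{q^2}{b^2}\right)^{-1/4}\right].
\end{equation}

No smallness of $M/b$, $a/M$ or $q/M$ has been used. In particular, the result covers orbits arbitrarily close to capture, and prograde orbits whose Kerr turning point lies in the ergoregion.

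\subsection{Related scalar spacetimes}
\label{sec:other}

The same argument covers two further cases.

(i) \emph{An exact rotating solution.} Bogush and Gal'tsov \cite{BG} found a solution of the Einstein-scalar equations with mass $M$, spin $a$ and scalar charge $q$, which is singular on the would-be horizon. Its equatorial metric is Eq.~\eqref{general} with $z=u=1/r$ and
\begin{equation}
F^2=\left(1+\frac{k^2}{(r-M)^2-k^2}\right)^{-q^2/k^2},\qquad k^2=M^2-a^2,
\end{equation}
where the limit $k\to0$ is understood for $|a|=M$. The inequality $\ln(1+X)\ge X/(1+X)$ gives
\begin{equation}
F^2\le e^{-q^2/(r-M)^2}\le\frac1{1+q^2u^2}.
\end{equation}
The turning point and $\mathcal G$ are those of Kerr. By Eq.~\eqref{zlow}, the integrand $\mathcal G_KF$ is bounded by the right side of Eq.~\eqref{pointwise}. Hence \emph{the bound \eqref{main1} also holds for this solution.}

(ii) \emph{The branch $\gamma>1$.} Here $q^2<0$ and $z$ is positive and concave, so $z'\le\sigma\le1$. Suppose that the particle is scattered by this spacetime. The function $\chi=uz'/z$ satisfies
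\begin{equation}
u\chi'=\chi-\chi^2+\frac{q^2u^2}{A^2},\qquad \chi=1+\frac{q^2u^2}{3}+\mathcal O(u^3).
\end{equation}
Thus $\chi'<0$ for small $u>0$. At a first positive zero of $\chi'$ we would have $u\chi''=(q^2u^2/A^2)'<0$, which is impossible, so $\chi$ decreases everywhere. It follows that $uy'/y=\chi-1+\tau$ decreases. It is positive at the simple turning point, hence on the whole orbit, and therefore $z'>0$ and $\tau>0$ there.

The Kerr variable $y/\sigma$ then increases on $[0,u_0]$ and exceeds $1$ at $u_0$. So the particle is also scattered by the Kerr black hole, and $K>0$. At fixed $y$ we now have $u_J\ge u_K$, so $\mathcal G_J\ge\mathcal G_K$. Equations \eqref{energy} and \eqref{split} give $z'^2\le1+q^2z^2$ and $z'-\sigma+\sigma\tau\le\tau z'$. Both inequalities in Eq.~\eqref{pointwise} are thus reversed. Using $(1-X)^{-1/2}\ge1+X/2$ and $\mathcal G_K\ge1$, we obtain
\begin{equation}\label{phantom}
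\hat\alpha_J\ge\hat\alpha_K+\frac{\pi|q^2|}{4b^2}\qquad(\gamma>1).
\end{equation}

\section{Deflection of massive particles by Kerr-like wormholes}
\label{sec:wh}

The Kerr-like wormhole of Ref.~\cite{Bueno} is described by
\begin{equation}\label{wh}
\begin{split}
ds^2={}&\left(1-\frac{2Mr}{\Sigma}\right)dt^2+\frac{4Mar\sin^2\theta}{\Sigma}\,dt\,d\phi-\frac{\Sigma}{\hat\Delta}\,dr^2-\Sigma\, d\theta^2\\
&-\left(r^2+a^2+\frac{2Ma^2r\sin^2\theta}{\Sigma}\right)\sin^2\theta\,d\phi^2,
\end{split}
\end{equation}
with
\begin{equation}
\hat\Delta=r^2-2\hat Mr+a^2,\qquad \hat M=M(1+\lambda^2),\qquad\lambda\ne0 .
\end{equation}
The throat is at the larger root of $\hat\Delta$. This spacetime has two masses: $M$ governs the Keplerian motion of distant bodies, while $\hat M$ is the ADM mass. On the equator the metric is Eq.~\eqref{general} with
\begin{equation}
z=u=\frac1r,\qquad F^2=\frac{D}{\hat D},\qquad \hat D=1-2\hat Mu+a^2u^2=D-2\lambda^2Mu .
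\end{equation}

\subsection{Deflection angle}

The turning point does not depend on $\lambda$. A particle is therefore scattered by the wormhole exactly when it is scattered by the Kerr black hole of mass $M$ and turns outside the throat. Since $F>1$, it is immediate that the wormhole angle $\hat\alpha_W$ exceeds $\hat\alpha_K$.

To bound the gap, note that $0<D\le(1-Mu)^2\le1$ on the orbit. With Eq.~\eqref{zlow} this gives
\begin{equation}
F=\left(1-\frac{2\lambda^2Mu}{D}\right)^{-1/2}\ge1+\lambda^2Mu\ge1+\frac{\lambda^2M}{b}\sin\vartheta .
\end{equation}
By Eqs.~\eqref{master} and \eqref{kerr},
\begin{equation}
\hat\alpha_W-\hat\alpha_K=2\int_0^{\pi/2}\mathcal G_K\,(F-1)\,d\vartheta\ge\frac{2\lambda^2M}{b}.
\end{equation}

Next we compare with the black hole of equal ADM mass. Suppose that the particle is scattered by the Kerr black hole with parameters $(\hat M,a)$. The functions $N$, $W$, $Q$ and $\tau$ depend on the mass and on $u$ only through their product, which we call $s$. For the wormhole $s=Mu$, and Eq.~\eqref{ydef} becomes
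\begin{equation}
s\sqrt{Q(s)/W(s)}=My .
\end{equation}
For the black hole the same equation holds with $\hat M$ on the right, and we denote its solution by $\hat s=\hat M\hat u$. The left side has positive derivative on the range of $\hat s$. Thus for each $0<y\le1$ there is a solution $s<\hat s$, and $u=y\sqrt{W(s)/Q(s)}<\hat u$. Since $\hat D$ decreases outside the throat, $\hat D(u)>\hat D(\hat u)>0$. Hence the particle is scattered by the wormhole.

For both spacetimes, the integrand of Eq.~\eqref{alphay} takes the form
\begin{equation}
\frac Fh=\frac1\tau\left[1-(1-y^2)\frac{a^2W}{N^2}\right]^{-1/2}\hat D^{-1/2},
\end{equation}
evaluated at $(s,u)$ for the wormhole and at $(\hat s,\hat u)$ for the black hole. The first two factors are nondecreasing in $s$, and the last one increases with $u$. The wormhole integrand is therefore the smaller one. We arrive at our second result.

\emph{Let $\lambda\neq0$, $|a|\le M$ and $0<w\le1$. Then}
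\begin{equation}\label{main2}
\hat\alpha_K(M,a)+\frac{2\lambda^2M}{b}\le\hat\alpha_W<\hat\alpha_K(\hat M,a).
\end{equation}
\emph{The left inequality holds for every particle scattered by the wormhole, and the right one for every particle scattered by the black hole of mass $\hat M$.}

Equation \eqref{main2} also shows that $\hat\alpha_K$ increases with the mass at fixed $a$. Combining this with Eqs.~\eqref{main1} and \eqref{phantom}, the exact orderings also hold if the JNW metric is compared with a black hole of mass $m$ instead of $\gamma m$, provided $|a|\le\min(m,\gamma m)$ and the particle is scattered by both objects. This is the convention of Ref.~\cite{LHZ}.

\section{Weak deflection with unknown mass and spin}
\label{sec:weak}

According to Eq.~\eqref{main2}, a wormhole deflects more or less than a black hole depending on which mass is held fixed. We now suppose that nothing is known about the lens except its deflection angle at one velocity, for both senses of rotation. No restriction on $a$ is needed in this section.

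Put $\epsilon=1/b$. The ratios $N/(wb)$ and $Q/(wb)^2$ are polynomials in $u$ and $\epsilon$, and equal one at the origin. By the implicit function theorem, Eq.~\eqref{ydef} determines $u$ as an analytic function of $(\epsilon y,\epsilon)$ near zero. The integrand of Eq.~\eqref{alpha}, written in the measure $dy/\sqrt{1-y^2}$, is analytic in the same variables. Consequently, for large $b$ there is a convergent expansion
\begin{equation}
\hat\alpha=\sum_{n\ge1}\frac{c_n^++c_n^-}{b^n},
\end{equation}
where $c_n^+$ is even and $c_n^-$ is odd in $a$. Comparing prograde and retrograde orbits determines the two parts separately.

The coefficients follow from Lagrange inversion \cite{Gessel}, which is a familiar tool for scattering angles \cite{KP}. If $y=u/\varphi(u)$ with $\varphi(0)\ne0$, then
\begin{equation}
H(u)\frac{du}{dy}=\sum_{n\ge0}y^n\,[u^n]\left(H\varphi^{n+1}\right),
\end{equation}
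where $[u^n]$ denotes a Taylor coefficient. Taking $\varphi=\sigma^{-1}\sqrt{W/Q}$ and $H=NF/(D\sqrt W)$, and integrating term by term, we find
\begin{equation}\label{lagr}
\hat\alpha+\pi=\sum_{n\ge0}I_n\,[u^n]\,\frac{NF\,W^{n/2}}{D\,\sigma^{n+1}Q^{(n+1)/2}},\qquad I_n=2\int_0^1\frac{y^n\,dy}{\sqrt{1-y^2}} .
\end{equation}
The first values are $I_0,\dots,I_4=\pi,\,2,\,\pi/2,\,4/3,\,3\pi/8$.

The $n$th term of Eq.~\eqref{lagr} is $\mathcal O(b^{-n})$. It follows that $c_n^\pm$ are homogeneous polynomials of degree $n$ in $M$, $a$ and either $q$ or $\hat M$. They contain no pure power of $a$, since the metric is flat when $M=\hat M=q=0$. Hence $c_1^\pm$, $c_2^\pm$ and $c_3^-$ are obtained exactly by working to first order in $a$. To this order $D=A$ and $Q=N^2/A$, while $N=wbA+2Mau$. With the abbreviation
\begin{equation}
p=\frac1{w^2}\ge1,
\end{equation}
Eq.~\eqref{lagr} reduces to
\begin{equation}\label{lin}
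\hat\alpha+\pi=\sum_{n\ge0}\frac{I_n}{b^n}\,[u^n]\,\frac{F}{\sqrt A\,\sigma^{n+1}}\left(1+\frac{2pMu}{A}\right)^{n/2}\left(1-\frac{2nMau}{wbA}\right)+\mathcal O(a^2).
\end{equation}
In particular $c_1^-=0$. We shall need $c_3^+$ and $c_4^+$ only for $a=0$.

\subsection{Expansion for rotating naked singularities}

Here $F=1$, and Eq.~\eqref{ode} gives
\begin{equation}
\sigma=1+\frac{q^2}{6}u^2+\frac{Mq^2}{3}u^3+\left(\frac{3M^2q^2}{5}+\frac{q^4}{120}\right)u^4+\mathcal O(u^5).
\end{equation}
Substituting in Eq.~\eqref{lin}, we obtain for any spin
\begin{equation}\label{cJ}
\begin{aligned}
c_1^+&=2(1+p)M, &\qquad c_2^+&=\frac\pi4\left[3(1+4p)M^2-q^2\right],\\
c_2^-&=-\frac{4Ma}{w}, & c_3^-&=-\frac{2\pi M^2a}{w}\,(3+2p),
\end{aligned}
\end{equation}
and for $a=0$
\begin{equation}\label{cJ34}
\begin{split}
c_3^+&=\frac23\,(5+45p+15p^2-p^3)M^3-\frac83\,(1+p)Mq^2,\\
c_4^+&=\frac{3\pi}{8}\left[\frac{35}{8}(1+16p+16p^2)M^4-\frac{71+200p+40p^2}{12}M^2q^2+\frac38q^4\right].
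\end{split}
\end{equation}

\subsection{Expansion for Kerr-like wormholes}

Now $\sigma=1$ and $F/\sqrt A=(1-2\hat Mu)^{-1/2}+\mathcal O(a^2)$. For any spin we find
\begin{equation}\label{cW}
\begin{aligned}
c_1^+&=2(pM+\hat M), &\qquad c_2^+&=\frac\pi4\left[8pM^2+4pM\hat M+3\hat M^2\right],\\
c_2^-&=-\frac{4Ma}{w}, & c_3^-&=-\frac{2\pi Ma}{w}\left[2(1+p)M+\hat M\right],
\end{aligned}
\end{equation}
and for $a=0$
\begin{equation}\label{cW34}
\begin{split}
c_3^+&=\frac23\left[(24p+12p^2-p^3)M^3+(12p+3p^2)M^2\hat M+9pM\hat M^2+5\hat M^3\right],\\
c_4^+&=\frac{3\pi}{8}\Big[(32p+48p^2)M^4+16(p+p^2)M^3\hat M+(12p+6p^2)M^2\hat M^2\\
&\qquad\quad+10pM\hat M^3+\frac{35}{8}\hat M^4\Big].
\end{split}
\end{equation}

Through second order, Eqs.~\eqref{cJ} and \eqref{cW} reproduce the angles of Ref.~\cite{JBGA}. The higher coefficients are also accessible by the methods of Refs.~\cite{Jia,Duan,HJ}; our interest lies in comparing them. At equal $M$ and $a$ they give
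\begin{equation}
\hat\alpha_K-\hat\alpha_J=\frac{\pi q^2}{4b^2}+\mathcal O(b^{-3}),\qquad
\hat\alpha_W-\hat\alpha_K=\frac{2\lambda^2M}{b}+\mathcal O(b^{-2}).
\end{equation}
Thus, in each of Eqs.~\eqref{main1}, \eqref{phantom} and the left side of \eqref{main2}, the ratio of the true gap to our bound tends to one as $b\to\infty$. None of these bounds can be improved by a constant factor.

\subsection{Distinguishing the two spacetimes}

Let $n_*(w)$ be the smallest $n$ such that no JNW metric with $0<\gamma\le1$ and no wormhole with $\lambda\neq0$ have the same coefficients $c_1^\pm,\dots,c_n^\pm$ at velocity $w$. The masses and spins of the two objects are independent, and the Kerr metric is included on the JNW side. We choose units in which the JNW mass is one and call its spin $a_J$. The symbols $M$, $\hat M$ and $a$ now refer to the wormhole, and $\delta c$ denotes the wormhole coefficient minus the JNW coefficient.

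(i) \emph{First order.} The condition $\delta c_1^+=0$, together with $\hat M>M>0$, is equivalent to
\begin{equation}\label{match1}
M=x,\qquad \hat M=1+p(1-x),\qquad 0<x<1 .
\end{equation}
Every wormhole takes this form after a rescaling. Hence $n_*\ge2$ at all velocities.

(ii) \emph{Second order.} The conditions $\delta c_2^\pm=0$ give $a_J=Ma$ and
\begin{equation}\label{match2}
q^2=p(1-x)\left[3(2-p)(1-x)+2(7-2p)\,x\right].
\end{equation}
For $p\ge7/2$ the right side is negative for all $0<x<1$. There is then no solution with $q^2\ge0$, and $n_*=2$. For $p<7/2$ it is positive for $x$ near one, so $n_*\ge3$. For $p\le2$ it is positive for all $0<x<1$. In that range every wormhole has the same deflection as a naked singularity through second order. Note that $|a|\le M$ implies $|a_J|<1$, so a bound on the spin does not remove this degeneracy.

(iii) \emph{Third order.} Under the conditions \eqref{match1} and \eqref{match2},
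\begin{equation}
\delta c_3^-=\frac{2\pi a_J}{w}\,(2+p)(1-x).
\end{equation}
Rotating objects are therefore always separated at this order, and only the case $a_J=a=0$ remains. Writing $\beta=p-1\ge0$, and inserting Eqs.~\eqref{match1} and \eqref{match2} in Eqs.~\eqref{cJ34} and \eqref{cW34}, we get
\begin{equation}\label{P3}
\delta c_3^+=-\frac43\,p(1-x)\,P_3,\qquad P_3=12x^2-2(2+2\beta-\beta^2)\,x+3\beta^2 .
\end{equation}
The quadratic $P_3$ has a positive root if and only if $2+2\beta-\beta^2\ge6\beta$, that is, $\beta\le\sqrt6-2$. Hence $n_*=3$ for $\sqrt6-1<p<7/2$.

For $\beta\le\sqrt6-2$, every positive root satisfies
\begin{equation}\label{xhalf}
x\le\frac{2+2\beta-\beta^2}{6}=\frac{3-(1-\beta)^2}{6}<\frac12 .
\end{equation}
Since $p<2$, Eq.~\eqref{match2} gives $q^2>0$ at such a root. We thus obtain a wormhole and a naked singularity which agree through third order, so $n_*\ge4$.

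(iv) \emph{Fourth order.} For $a_J=a=0$, the same substitution gives
\begin{equation}
\delta c_4^+=\frac\pi8\,p(1-x)\left[x\,P_4-(26+9\beta)\,P_3\right],
\end{equation}
where
\begin{equation}
P_4=2\beta(2+\beta)(3+\beta)+\left[72+3\beta(1-\beta)^2\right]x-6(21+6\beta+\beta^2)\,x^2 .
\end{equation}
At a positive root of $P_3$ we have $x<1/2$, $\beta^2\le2-4\beta$ and $\beta<1/2$. Therefore
\begin{equation}
6(21+6\beta+\beta^2)\,x<63+18\beta+3\beta^2\le69+6\beta<72 .
\end{equation}
It follows that $P_4>0$, and so $\delta c_4^+>0$. No pair agrees through fourth order.

Returning to the velocity, we have proved our third result.

\emph{When the mass and spin are unknown, the lowest order in $1/b$ which separates every Kerr-like wormhole from every JNW metric with $0<\gamma\le1$ is}
\begin{equation}\label{order}
n_*(w)=\begin{cases}
2, & 0<w^2\le 2/7,\\
3, & 2/7<w^2<(1+\sqrt6)/5,\\
4, & (1+\sqrt6)/5\le w^2\le1 .
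\end{cases}
\end{equation}

The two thresholds are $w\simeq0.53$ and $w\simeq0.83$. For light, the positive root of $P_3$ is $x=1/3$. In our units it corresponds to the static singularity with $q^2=32/9$ and the static wormhole with $M=1/3$ and $\lambda=2$. Both deflect light by
\begin{equation}
\hat\alpha=\frac4b+\frac{103\pi}{36\,b^2}+\frac{640}{27\,b^3}+\mathcal O(b^{-4}),
\end{equation}
and their angles first differ by $5\pi/(18b^4)$.

\section{Conclusions}
\label{sec:concl}

We have compared the equatorial deflection angles of rotating naked singularities, Kerr black holes and Kerr-like wormholes without a weak-field approximation. The comparison rests on the monotonicity of the single function $h$ in Eq.~\eqref{hdef}, which holds for all velocities and both senses of rotation. At equal $M$ and $|a|\le M$, every particle scattered by the wormhole is also scattered by the other two objects, and
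\begin{equation}\notag
\hat\alpha_{J}+\pi\left[1-\left(1+\frac{q^2}{b^2}\right)^{-1/4}\right]\le\hat\alpha_{K}\le\hat\alpha_{W}-\frac{2\lambda^2M}{b}.
\end{equation}
The second order ordering of Ref.~\cite{JBGA} is therefore exact, and the bounds on both gaps are sharp at large $b$. If $M$ and $a$ are known from distant orbits, the sign of the deviation of a single deflection angle from its Kerr value selects one of the three families. The same measurement gives an upper bound on $q^2$ or on $\lambda^2$. The left inequality also holds for the exact Einstein-scalar solution of Ref.~\cite{BG}.

When the mass is not known, the situation is different. A wormhole deflects less than the black hole of equal ADM mass, and for $w^2\ge1/2$ the second order formulas cannot distinguish any wormhole from a suitably chosen naked singularity. Nevertheless, the deflection at one velocity always suffices, at the order given by Eq.~\eqref{order}. Slow particles have a definite advantage here. For $w^2\le2/7$, Eqs.~\eqref{cJ} and \eqref{match2} show that the mass-independent and spin-independent quantity
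\begin{equation}\notag
\frac{c_2^+}{(c_1^+)^2}-\frac{3\pi\,w^2(4+w^2)}{16\,(1+w^2)^2}
\end{equation}
is negative for naked singularities, zero for the Kerr black hole, and positive for Kerr-like wormholes. With light alone, the fourth order is needed in the worst case.

Our results concern test particles in the equatorial plane, with source and observer at infinity. We have not addressed inclined orbits or the observational accuracy required to measure the higher coefficients.

\end{document}
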